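\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\UF}{\mathrm{UF}}
\newcommand{\FSym}{\mathrm{FSym}}
\newcommand{\cC}{\mathscr C}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\bfK}{\mathbf K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{When is there a universal locally finite group?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu>\aleph_0$ be a strong limit cardinal of cofinality $\aleph_0$. Shelah showed that if there is a universal locally finite group of cardinality $\mu$ then there is a canonical one, and asked whether there is one at all. We prove that there is one if and only if every large enough regular cardinal below $\mu$ carries a uniform $\aleph_1$-complete ultrafilter.

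In particular, in ZFC, there is no universal locally finite group of cardinality $\beth_\omega$. In fact there is none in any cardinal from $\beth_\omega$ up to the first measurable cardinal.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and aims}

Our subject is the class of locally finite (lf) groups, those in which every finite set generates a finite subgroup. The following is asked by Shelah in \cite[Problem 0.1]{Sh1175} and \cite[\S0]{Sh1029}.

\begin{problem}\label{prob}
1) For which uncountable strong limit cardinals $\mu$ of cofinality $\aleph_0$ is there a universal lf group of cardinality $\mu$? Is $\beth_\omega$ one of them?

2) What happens in other cardinals $\lambda<\lambda^{\aleph_0}$, for instance in $\beth_\omega^+<\beth_{\omega+1}$, or in $\aleph_1<2^{\aleph_0}$?
\end{problem}

Grossberg and Shelah \cite{GrSh} proved that there is no universal lf group in $\lambda=\lambda^{\aleph_0}$, and that the answer to (1) is positive above a strongly compact cardinal. Shelah \cite{Sh1029} excluded the regular $\lambda$ satisfying $\theta^+<\lambda<2^\theta$ for some regular $\theta$. The closest earlier work is \cite{Sh1175}. Its main theorem says that, for $\mu$ as in (1), a universal lf group exists exactly when a so-called $\mu$-special one does, and that the latter is unique up to isomorphism. It does not decide whether these groups exist.

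Here we solve \ref{prob}(1). By Theorem \ref{main}, there is a universal lf group of cardinality $\mu$ if and only if
\begin{enumerate}
\item[$\UF(\mu)$] every large enough regular $\kappa<\mu$ carries a uniform $\aleph_1$-complete ultrafilter.
\end{enumerate}
If $\UF(\mu)$ holds, then every universal class with a countable vocabulary and joint embedding has a universal member in $\mu$, provided it has a member of that size. If it fails, as it does for $\beth_\omega$, then an lf group containing all lf groups of cardinality $\mu$ must have at least $2^\mu$ elements, which is the trivial upper bound.

In \S4 we answer \ref{prob}(2) negatively for all $\lambda\ge\beth_\omega$ up to the first measurable cardinal. For $\aleph_1<2^{\aleph_0}$ we obtain only a necessary condition; see \ref{disc}.

As in \cite{GrSh} and \cite{Sh1175}, non-existence comes from many groups no two of which can be amalgamated, combined with indecomposability (\S1). The new ingredient is Theorem \ref{code}. It attaches an lf group to a model of a fragment of set theory, in such a way that an amalgam of two of the groups over countably many elements yields a common elementary extension of the two models with standard integers. Ideas borrowed from elsewhere are credited where they are used.

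\subsection{Definitions}

\begin{definition}
1) An lf group $U$ is \emph{universal for} $\lambda$ when every lf group of cardinality $\lambda$, hence every smaller one, embeds into $U$. It is \emph{universal in} $\lambda$ when also $|U|=\lambda$. The same terms are used for other classes.

2) A \emph{universal class} is an isomorphism-closed class $\bfK$ of structures in a fixed vocabulary, such that a structure lies in $\bfK$ exactly when all its finitely generated substructures do. It has the JEP when any two members embed into a third.
\end{definition}

\begin{definition}\label{marked}
1) A \emph{marked group} is an lf group $G$ together with elements $h_n$ ($n<\omega$), its \emph{marks}, satisfying $h_n^2=1$. Any fixed countable index set may replace $\omega$.

2) Marked groups $G,G'$ are \emph{compatible} when there are embeddings $f,f'$ of them into one lf group with $f(h_n)=f'(h'_n)$ for all $n$.

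3) A direct sum of countably many marked groups is marked by the marks of all the summands. So if $\bigoplus_n G_n$ and $\bigoplus_n G'_n$ are compatible, then so are $G_n,G'_n$ for each $n$.
\end{definition}

\begin{definition}
1) A \emph{set model} is a structure $M=(\cH(\theta),\in,<^*,X)$, where $\cf(\theta)>\aleph_0$, $\cH(\theta)$ is the family of sets whose transitive closure has cardinality $<\theta$, $<^*$ well orders it, and $X\subseteq\theta$. It is closed under $\omega$-sequences, and $\|M\|=2^{<\theta}=\|M\|^{\aleph_0}$.

2) A model of the theory of a set model is an \emph{$\omega$-model} when all its natural numbers are standard.

3) Two set models are \emph{$\omega$-compatible} when both embed elementarily into one $\omega$-model.
\end{definition}

\begin{notation}\label{nota}
1) Permutations act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. We write $\FSym(J)$ for the group of finitely supported permutations of $J$.

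2) A finitely generated group has only finitely many subgroups of each finite index. Hence it is finite if it embeds into a product of finite groups of bounded order, in particular if it acts faithfully with orbits of bounded finite size. We use this freely.
\end{notation}

\section{Indecomposability}

A group of cardinality $\lambda$ may contain $\lambda^{\aleph_0}$ sequences of marks, too many for a direct counting argument. So we enlarge a marked group until its marks can be read off from any infinite part of a long sequence. This replaces the indecomposable groups of \cite{Sh1181} used in \cite{Sh1175}. The commutator device goes back to B.\,H. and H. Neumann \cite{NN}.

\begin{claim}\label{indec}
There are group words $W_n$ $(n<\omega)$ with the following property. If $\chi$ is infinite and $G$ is a marked group with $|G|\le\chi$, then some lf group $G^+\supseteq G$ with $|G^+|\le\chi$ has elements $z,\pi,e_\xi$ $(\xi<\chi)$ such that
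\[
h_n=W_n(z,\pi,e_{\xi_0},\dots,e_{\xi_n})\quad\text{whenever }\xi_0<\dots<\xi_n<\chi .
\]
\end{claim}

\begin{proof}
Take the free associative unital $\mathbb F_2$-algebra on variables $x_\xi$ ($\xi<\chi$), and factor out the monomials with a repeated variable. Finitely many variables generate a finite subalgebra, so the involutions $e_\xi=1+x_\xi$ generate an lf group $\Gamma$.

For $S=\{\xi_0<\dots<\xi_n\}$ let $\gamma_S=[\dots[e_{\xi_0},e_{\xi_1}],\dots,e_{\xi_n}]$. By induction, $\gamma_S=1+\ell_S$, where $\ell_S$ is a non-zero sum of monomials each involving exactly the variables from $S$. Indeed, $[1+\ell_S,1+x_\xi]=1+\ell_Sx_\xi+x_\xi\ell_S$ for $\xi\notin S$. So the $\gamma_S$ are distinct involutions.
\begin{enumerate}
\item[$(*)$] If $E\subseteq\chi$ and $\Gamma_E=\langle e_\xi:\xi\in E\rangle$, then a coset $x\Gamma_E\neq\Gamma_E$ contains at most one $\gamma_S$.
\end{enumerate}
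[Why? For $S\ne S'$ the element $\gamma_S^{-1}\gamma_{S'}=1+\ell_S+\ell_{S'}+\ell_S\ell_{S'}$ involves every variable from $S\cup S'$. If it lies in $\Gamma_E$ then $S\subseteq E$, so $\gamma_S\in\Gamma_E$.]

Let $B=(G\times G)\rtimes\langle\pi\rangle$, where the involution $\pi$ exchanges the factors, and identify $G$ with the diagonal. Form $B^\Gamma\rtimes\Gamma$ with $y^\gamma(x)=y(x\gamma^{-1})$, and identify $B$ with the functions supported at $1$. Define $z\in B^\Gamma$ by $z(\gamma_S)=(h_{|S|-1},1)$, and $z(x)=1$ for all other $x$. Let $G^+=\langle B,z,\Gamma\rangle$. For $|S|=n+1$ we have $[z^{\gamma_S},\pi]=(h_n,h_n)$, which gives $W_n$.

To see that $G^+$ is lf, let $B_0\le B$ and $E\subseteq\chi$ be finite. Then $\langle B_0,z,\Gamma_E\rangle=Y\Gamma_E$, where $Y\le B^\Gamma$ is generated by the finitely many $\Gamma_E$-conjugates of $z$ and of the elements of $B_0$. By $(*)$, the projection of $Y$ to a coordinate outside $\Gamma_E$ has order at most $2$. The finitely many other projections are finite. So $Y$ is finite.
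\end{proof}

\begin{claim}\label{count}
Assume that $\aleph_0\le\chi\le\lambda$, and that there are $\lambda^+$ pairwise incompatible marked groups of cardinality $\le\chi$.

1) If some lf group of cardinality $\le\lambda$ is universal for $\chi$, then there are $\lambda^+$ subsets of $\lambda$, each of cardinality $\chi$, with pairwise finite intersections.

2) If $\chi\ge\beth_\omega$, then no lf group of cardinality $\le\lambda$ is universal for $\chi$.
\end{claim}

\begin{proof}
1) Let $U$ be such a group, and let $G_i$ ($i<\lambda^+$) be the marked groups. Choose embeddings $f_i:G_i^+\to U$. After thinning out, the pair $(f_i(z),f_i(\pi))$ does not depend on $i$. If $i\ne j$ and $f_i(e_\xi)=f_j(e_\xi)$ for infinitely many $\xi$, then $f_i,f_j$ agree on all marks by \ref{indec}, which is impossible. So the sets $\{(\xi,f_i(e_\xi)):\xi<\chi\}\subseteq\chi\times U$ have pairwise finite intersections.

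2) We use Shelah's revised GCH theorem \cite[Theorem 0.1]{Sh460}: if $\lambda\ge\beth_\omega$, then for every large enough regular $\kappa<\beth_\omega$ there is $\cP\subseteq[\lambda]^\kappa$ of cardinality $\lambda$ such that each member of $[\lambda]^\kappa$ is covered by fewer than $\kappa$ members of $\cP$. So each of the sets from (1) contains a countably infinite subset of a member of $\cP$. There are only $\lambda\cdot\kappa^{\aleph_0}=\lambda$ such countable sets, a contradiction.

(When $\lambda$ is a strong limit of cofinality $\aleph_0$, the citation is not needed. Every uncountable subset of $\lambda$ then contains a bounded countably infinite set, and there are only $\lambda$ of those.)
\end{proof}

\section{Non-amalgamation}

This section proves the following theorem.

\begin{theorem}\label{code}
To every set model $M$ one can assign a marked group $G(M)$ of cardinality $\le\|M\|$ such that, if $G(M)$ and $G(M')$ are compatible, then $M$ and $M'$ are $\omega$-compatible.
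\end{theorem}

The idea is as follows. In an amalgam, the product of an element of $G(M)$ and an element of $G(M')$ has finite order, so some prime does not divide that order. We try these primes as bounds for the natural numbers definable from an element of $M$ and an element of $M'$. If the models are not $\omega$-compatible, the bounds fail in a strong finitary sense (\ref{compact}). Each failure lets five fixed elements of the amalgam generate one more member of an infinite list.

We first build the groups that carry such a list. The permutations $\hat c$ below are directed tree automorphisms, of the kind familiar from Grigorchuk's groups \cite{Gri}.

\begin{definition}\label{thread}
Let $L$ be an lf group and $\Omega={}^\omega L$.

1) Let $\Omega_n=\{x\in\Omega:x_k=1\text{ for all }k<n\}$ and $\Omega(n,w)=\{x\in\Omega_n:x_n=w\}$. So $\Omega(n,1)=\Omega_{n+1}$, and the sets $\Omega(n,w)$ with $n<\omega$, $w\ne1$ are pairwise disjoint.

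2) For $g\in L$, the permutation $\iota_n(g)$ of $\Omega$ replaces $x_n$ by $x_ng$ if $x\in\Omega_n$, and fixes all other points. Each $\iota_n$ is an embedding of $L$.

3) A \emph{thread} is a sequence $c=\langle(w^c_n,g^c_n):n<\omega\rangle$ of pairs from $L$ with $w^c_n\ne1$ and $(g^c_n)^2=1$. The permutation $\hat c$ replaces $x_{n+1}$ by $x_{n+1}g^c_{n+1}$ if $x\in\Omega(n,w^c_n)$, and fixes the points lying in none of these sets.

4) Let $\hat c_n=\iota_n(w^c_n)\,\hat c\,\iota_n(w^c_n)^{-1}$.
\end{definition}

\begin{claim}\label{spinal}
1) If $c$ is a thread and $h\in L$, then $[\hat c_n,\iota_{n+1}(h)]=\iota_{n+1}([g^c_{n+1},h])$.

2) If $c,d$ are threads and $w^c_k\ne w^d_k$ for all $k$, then $[\hat c_n,\hat d_n]=\iota_{n+1}([g^c_{n+1},g^d_{n+1}])$.

3) Let $\cC$ be a set of threads such that:
\begin{enumerate}
\item[(a)] if $c,d\in\cC$ and $w^c_n=w^d_n$, then $g^c_{n+1}$ and $g^d_{n+1}$ commute;
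\item[(b)] if $\cC_0\subseteq\cC$ is finite, then for all large $n$ the subgroup $\langle g^d_n:d\in\cC_0\rangle$ contains no $w^c_n$ with $c\in\cC_0$.
\end{enumerate}
Then the groups $\iota_n(L)$ $(n<\omega)$ and the elements $\hat c$ $(c\in\cC)$ generate an lf group.
\end{claim}

\begin{proof}
1), 2) The permutation $\iota_n(w^c_n)$ maps $\Omega_{n+1}$ onto $\Omega(n,w^c_n)$, maps $\Omega(n,(w^c_n)^{-1})$ onto $\Omega_{n+1}$, and fixes each point outside $\Omega_n$. Hence $\hat c_n=\iota_{n+1}(g^c_{n+1})\,s_c$, where $s_c$ is supported on
\[
\Omega(n,(w^c_n)^{-1})\cup\bigcup_{k<n}\Omega(k,w^c_k).
\]
This set is disjoint from $\Omega_{n+1}$. In (2) it is also disjoint from the corresponding set for $d$. Both formulas follow.

3) Each $\hat c$ preserves every $\Omega(n,w)$ with $w\neq1$. So by (a), the $\hat c$ ($c\in\cC$) commute, and each has square $1$.

Let $\Delta$ be generated by the $\hat c$ for $c$ in a finite set $\cC_0$, together with finitely many elements $\iota_k(g)$. Choose $n$ as in (b) and larger than all these $k$. Let $E=\langle g^d_n:d\in\cC_0\rangle$. Let $F\le L$ be the finite group generated by the $g$'s and by all $g^c_k$ with $c\in\cC_0$, $k\le n+1$.

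Along a $\Delta$-orbit, each of $x_0,\dots,x_{n+1}$ stays in one left coset of $F$, and $x_n$ stays in one left coset of $E$. It suffices to bound the size of the orbit.

\underline{Case 1}: that coset is not $E$. Then $x_n\ne1$ throughout the orbit, so no coordinate after $x_{n+1}$ ever changes. The orbit has at most $|F|^{n+2}$ points.

\underline{Case 2}: that coset is $E$. Then $x_n$ is never $w^c_n$ for $c\in\cC_0$. So the tail $\langle x_k:k>n\rangle$ changes only when some $\hat c$ is applied to a point of $\Omega_{n+1}$. Identifying $\Omega_{n+1}$ with the set of all tails, the $\hat c$ generate a group of order at most $2^{|\cC_0|}$ acting on tails. The orbit has at most $|F|^{n+1}2^{|\cC_0|}$ points.
\end{proof}

Next we express $\omega$-incompatibility in finite terms. The argument is akin to Uspenskii's treatment of measurability through function spaces \cite{Usp}.

\begin{definition}
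1) Each formula $\vartheta(x,y,z)$ in the vocabulary of set models gives a \emph{term} $t(x,y)$: the least natural number $z$ satisfying $\vartheta(x,y,z)$, or $0$ if there is none.

2) A \emph{pattern} is a tuple $P=(\varphi(\bar x),\psi(\bar y),\langle t_i,p_i:i<m\rangle)$, where $m\ge1$, $\varphi$ and $\psi$ are formulas in $m$ variables, the $t_i$ are terms, and the $p_i\ge5$ are primes. There are countably many patterns.

3) $P$ is \emph{$n$-blocked} in $M$ when, for all $\bar a^0,\dots,\bar a^n\in\varphi(M)$ and $\bar b^0,\dots,\bar b^n\in\psi(M)$, there is $i<m$ such that
\[
t_i(a^k_i,b^\ell_i)\ge p_i\quad\text{for all }k,\ell\le n .
\]
This depends only on the theory of $M$.
\end{definition}

\begin{claim}\label{compact}
Let $M\equiv M'$ be set models which are not $\omega$-compatible, and let $n<\omega$. Suppose that a prime $p(t,a,b)\ge5$ is given for every term $t$, every $a\in M$ and every $b\in M'$. Then there are an $n$-blocked pattern $(\varphi,\psi,\langle t_i,p_i:i<m\rangle)$ and tuples $\bar a\in\varphi(M)$, $\bar b\in\psi(M')$ with $p_i=p(t_i,a_i,b_i)$ for all $i<m$.
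\end{claim}

\begin{proof}
Let $\Sigma$ consist of:
\begin{enumerate}
\item[(a)] $n+1$ copies of the elementary diagram of $M$, with constants $a^k$ ($a\in M$, $k\le n$);
\item[(b)] $n+1$ copies of the elementary diagram of $M'$, with constants $b^\ell$ ($b\in M'$, $\ell\le n$);
\item[(c)] the sentences $\bigvee_{k,\ell\le n}t(a^k,b^\ell)<p(t,a,b)$, for all $t,a,b$.
\end{enumerate}
Suppose that $N\models\Sigma$. For each $k,\ell$, consider the definable closure in $N$ of the $k$-th copy of $M$ and the $\ell$-th copy of $M'$. It is an elementary submodel, because $<^*$ provides Skolem functions. By assumption it is not an $\omega$-model. Finite tuples from $M$ or $M'$ are elements of these models, so some $t_{k\ell}((a_{k\ell})^k,(b_{k\ell})^\ell)$ is non-standard.

Let $a=\langle a_{k\ell}:k,\ell\le n\rangle\in M$ and $b=\langle b_{k\ell}:k,\ell\le n\rangle\in M'$, and let $t$ be the term $\max_{k,\ell}t_{k\ell}(x_{k\ell},y_{k\ell})$. Then every $t(a^k,b^\ell)$ is non-standard, contradicting (c).

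So $\Sigma$ is inconsistent. Finitely many sentences from (c), say those for $(t_i,a_i,b_i)$ with $i<m$, already contradict (a) and (b), and we may take $m\ge1$. Let $p_i=p(t_i,a_i,b_i)$.

A realization of the complete type of $\bar a$ extends to an elementary embedding of $M$ after passing to an elementary extension, and likewise for $\bar b$. Hence no model of the common theory contains realizations $\bar a^k$ of the type of $\bar a$ and $\bar b^\ell$ of the type of $\bar b$ satisfying $\bigwedge_{i<m}\bigvee_{k,\ell\le n}t_i(a_i^k,b_i^\ell)<p_i$. By compactness, the two types may be replaced here by single formulas $\varphi,\psi$ belonging to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{code}]
Let $D=\FSym(\omega)$. For each prime $p\ge5$ fix involutions $\sigma_p,\tau_p\in D$ whose product $\rho_p=\sigma_p\tau_p$ has order $p$. In Stages A--C a set model $M$ is fixed.

\medskip\noindent\underline{Stage A}: the group $K$.

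Let $I$ be the set of quadruples $(t,p,A,B)$, where $t$ is a term, $p\ge5$ is a prime, $A,B\subseteq M$ are finite, and $t(a,b)\ge p$ for all $a\in A$, $b\in B$. For a term $t$ and $a,b\in M$ define $\alpha_{t,a},\beta_{t,b}\in D^I$ as follows. At the coordinate $(t',p,A,B)$:
\begin{enumerate}
\item[(a)] $\alpha_{t,a}$ is $\sigma_p$ if $t'=t$ and $a\in A$, and is $1$ otherwise;
\item[(b)] $\beta_{t,b}$ is $\tau_p$ if $t'=t$ and $b\in B$, and is $1$ otherwise.
\end{enumerate}
Let $K$ be the group they generate. The $\alpha$'s commute with one another, as do the $\beta$'s, and all have square $1$.
\begin{enumerate}
\item[$(*)_1$] $K$ is lf.
\end{enumerate}
[Why? Take finitely many generators. At a coordinate $(t,p,A,B)$ they generate a group of order at most $2$, unless they include some $\alpha_{t,a}$ and $\beta_{t,b}$ with $a\in A$, $b\in B$. In that case the order is $2p\le 2t(a,b)$. So the projections have bounded order.]

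\medskip\noindent\underline{Stage B}: the group $L$.

Let $q_0,q_1,\dots$ list the odd primes. For a pattern $P=(\varphi,\psi,\langle t_i,p_i:i<m\rangle)$ and $i<m$, let $J_{P,i}=\{(P,i)\}\times\mathbb Z/q_i\mathbb Z$. Let $J$ be the union of all these sets. Form the restricted wreath products
\[
L=(K\times D)^{(J)}\rtimes\FSym(J),\qquad L_0=D^{(J)}\rtimes\FSym(J)\le L .
\]
Both are lf. The group $L_0$ is countable, is generated by involutions, and does not depend on $M$.

Let $\eps_{P,i}:K\times D\to L$ be the diagonal embedding into the two positions $(P,i,0)$ and $(P,i,1)$. Let $\mathbf r_{P,i}\in\FSym(J)$ be the cycle $(P,i,s)\mapsto(P,i,s+1)$. The \emph{letters of $P$} are of four kinds:
\begin{enumerate}
\item[1.] $\mathbf x_P(\bar a)$ for $\bar a\in\varphi(M)$, with entry $\alpha_{t_i,a_i}\sigma_{p_i}$ at $(P,i,0)$ for each $i<m$, and trivial elsewhere;
\item[2.] $\mathbf y_P(\bar b)$ for $\bar b\in\psi(M)$, with entry $\beta_{t_i,b_i}\tau_{p_i}$ at $(P,i,0)$ for each $i<m$, and trivial elsewhere;
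\item[3.] the permutation $\mathbf u_P:(P,i,s)\mapsto(P,i,-s)$ for all $i<m$;
\item[4.] the permutation $\mathbf v_P:(P,i,s)\mapsto(P,i,1-s)$ for all $i<m$.
\end{enumerate}
Letters are involutions. Any two letters of the same kind commute, whether or not they belong to the same pattern. Direct computation gives:
\begin{enumerate}
\item[$(*)_2$] $[\mathbf u_P,\mathbf v_P]=\prod_{i<m}\mathbf r_{P,i}^2$. As the $q_i$ are distinct odd primes, each $\mathbf r_{P,i}$ is a power of this element.
\item[$(*)_3$] $[\mathbf x_P(\bar a),\mathbf r_{P,i}]=\eps_{P,i}(\alpha_{t_i,a_i}\sigma_{p_i})$ and $[\mathbf y_P(\bar b),\mathbf r_{P,i}]=\eps_{P,i}(\beta_{t_i,b_i}\tau_{p_i})$.
\end{enumerate}
Let $\mathbf w_P=\prod_{i<m}\eps_{P,i}(\rho_{p_i})\in L_0$. Since $p_i\ge5$, the power $\mathbf w_P^e$ with $1\le e\le4$ is non-trivial and determines both $P$ and $e$.
\begin{enumerate}
\item[$(*)_4$] If $P$ is $n$-blocked in $M$ and $1\le e\le 4$, then $\mathbf w_P^e$ is not in a subgroup generated by at most $n$ letters (of arbitrary patterns).
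\end{enumerate}
[Why? Write the given letters of $P$ of kinds 1 and 2 as $\mathbf x_P(\bar a^k)$ and $\mathbf y_P(\bar b^\ell)$. There is $i<m$ with $t_i(a^k_i,b^\ell_i)\ge p_i$ for all $k,\ell$; if one of the two kinds is absent, any $i$ will do. Let $A$ and $B$ be the sets of the $a^k_i$ and of the $b^\ell_i$. Then $(t_i,p_i,A,B)\in I$.

Let $\Lambda\le K\times D$ be the graph of the projection $K\to D$ to this coordinate. It contains every $\alpha_{t_i,a^k_i}\sigma_{p_i}$ and every $\beta_{t_i,b^\ell_i}\tau_{p_i}$, and it meets $D$ trivially. Consider the elements of $L$ whose permutation part preserves $J_{P,i}$ and whose entries on $J_{P,i}$ lie in $\Lambda$. They form a subgroup which contains all the given letters. It does not contain $\mathbf w_P^e$, whose entry at $(P,i,0)$ is $\rho_{p_i}^e\in D\setminus\{1\}$.]

\medskip\noindent\underline{Stage C}: the group $G(M)$.

Let $\cC$ be the set of threads $\langle(\mathbf w^e_{P_n},g_n):n<\omega\rangle$, where $e\in\{1,2,3,4\}$ is fixed along the thread, $P_n$ is $n$-blocked in $M$, and $g_n$ is a letter of $P_n$ of kind $e$. Clause (a) of \ref{spinal}(3) holds because $\mathbf w_P^e$ determines $e$. Clause (b) holds for $n\ge|\cC_0|$, by $(*)_4$.

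Let $G(M)$ be the lf group given by \ref{spinal}(3). Its cardinality is at most $\|M\|^{\aleph_0}=\|M\|$. Its marks are:
\begin{enumerate}
\item[(a)] the elements $\iota_n(h)$, for $n<\omega$ and involutions $h\in L_0$;
\item[(b)] for each sentence, the element $\iota_0(h_*)$ if the sentence holds in $M$, and $1$ otherwise. Here $h_*\in L_0$ is a fixed involution.
\end{enumerate}

\medskip\noindent\underline{Stage D}: amalgams.

Let $f:G(M)\to U$ and $f':G(M')\to U$ be embeddings into an lf group which agree on the marks. Write $f_n=f\circ\iota_n$ and $f'_n=f'\circ\iota_n$. By (a), $f_n$ and $f'_n$ agree on $L_0$. By (b), $M\equiv M'$. Suppose toward a contradiction that $M,M'$ are not $\omega$-compatible.

For $n<\omega$, a term $t$, $a\in M$ and $b\in M'$, consider the element
\[
f_n(\eps_{P,i}(\alpha_{t,a}))\cdot f'_n(\eps_{P,i}(\beta_{t,b}))\in U .
\]
Its order is finite. The order does not depend on $(P,i)$, since any two of the embeddings $\eps_{P,i}$ are conjugate by an element of $\FSym(J)\le L_0$, the same one for $M$ and for $M'$. Let $p_n(t,a,b)\ge5$ be a prime not dividing this order.

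For each $n$, apply \ref{compact} to $n$ and the function $p_n$, obtaining an $n$-blocked pattern $P_n$ and tuples $\bar a_n$ from $M$ and $\bar b_n$ from $M'$. For $e=1,\dots,4$ let $c^e$ be the thread with first components $\mathbf w^e_{P_n}$, and with second components
\[
\mathbf x_{P_n}(\bar a_n),\qquad \mathbf y_{P_n}(\bar b_n),\qquad \mathbf u_{P_n},\qquad \mathbf v_{P_n}
\]
respectively. Here $c^2$ is a thread for $M'$, and the other three are threads for $M$. Let $z_n=f_n(\mathbf w_{P_n})=f'_n(\mathbf w_{P_n})$ and
\[
\Delta=\langle z_0,\ f(\hat c^1),\ f'(\hat c^2),\ f(\hat c^3),\ f(\hat c^4)\rangle\le U .
\]
\begin{enumerate}
\item[$(*)_5$] $z_n\in\Delta$ for every $n$.
\end{enumerate}
[Why? Assume $z_n\in\Delta$. Conjugating by powers of $z_n$, we find $f(\hat c^1_n)$, $f'(\hat c^2_n)$, $f(\hat c^3_n)$ and $f(\hat c^4_n)$ in $\Delta$. Write $P=P_{n+1}=(\varphi,\psi,\langle t_i,p_i:i<m\rangle)$, $\bar a=\bar a_{n+1}$ and $\bar b=\bar b_{n+1}$, and fix $i<m$.

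By \ref{spinal}(2) and $(*)_2$, the element $f_{n+1}(\mathbf r_{P,i})=f'_{n+1}(\mathbf r_{P,i})$ lies in $\Delta$. Put
\[
\alpha=f_{n+1}(\eps_{P,i}(\alpha_{t_i,a_i})),\qquad \beta=f'_{n+1}(\eps_{P,i}(\beta_{t_i,b_i})),
\]
and let $\sigma,\tau$ be the common images of $\eps_{P,i}(\sigma_{p_i})$, $\eps_{P,i}(\tau_{p_i})$ under $f_{n+1}$ and $f'_{n+1}$. By \ref{spinal}(1) and $(*)_3$, both $\alpha\sigma$ and $\beta\tau$ lie in $\Delta$.

Now $\sigma$ and $\tau$ commute with $\alpha$, as is seen in $G(M)$, and with $\beta$, as is seen in $G(M')$. So $\Delta$ contains $(\alpha\beta)(\sigma\tau)$, a product of two commuting elements. The second has order $p_i=p_{n+1}(t_i,a_i,b_i)$, which is prime to the order of the first. Hence $\sigma\tau=f_{n+1}(\eps_{P,i}(\rho_{p_i}))\in\Delta$. Multiplying over $i<m$ gives $z_{n+1}\in\Delta$.]

The $z_n$ are pairwise distinct, since $\iota_n(\mathbf w_{P_n})$ is non-trivial and changes only the $n$-th coordinate. So the finitely generated subgroup $\Delta$ of $U$ is infinite, a contradiction.
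\end{proof}

\section{Universality}

We can now answer Problem \ref{prob}(1).

\begin{theorem}\label{main}
Let $\mu>\aleph_0$ be a strong limit cardinal of cofinality $\aleph_0$. The following are equivalent:
\begin{enumerate}
\item[(A)] there is a universal lf group in $\mu$;
\item[(B)] some lf group of cardinality $<2^\mu$ is universal for $\mu$;
\item[(C)] $\UF(\mu)$, that is, every large enough regular $\kappa<\mu$ carries a uniform $\aleph_1$-complete ultrafilter;
\item[(D)] every universal class which has a countable vocabulary, the JEP and a member of cardinality $\mu$ has a universal member in $\mu$.
\end{enumerate}
\end{theorem}

Three claims precede the proof. The first is standard. The second adapts the stationary set argument in Woodin's proof of Kunen's theorem \cite[23.12]{Ka}; compare Goldberg \cite{Go}. The third is due to Ketonen \cite{Ke}, and we include a proof of the local form that we need.

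\begin{claim}\label{derived}
Let $j$ embed a set model $M$ elementarily into an $\omega$-model $N$, and let $\alpha\in M$ be an ordinal.

1) If $N\models x\in j(\alpha)$, then $\{A\subseteq\alpha:N\models x\in j(A)\}$ is an $\aleph_1$-complete ultrafilter on $\alpha$.

2) If $\cf(\alpha)=\aleph_0$, then $j(\alpha)$ is the least upper bound of $\{j(\beta):\beta<\alpha\}$ among the ordinals of $N$.
\end{claim}

\begin{proof}
All subsets of $\alpha$, and all $\omega$-sequences of elements of $M$, belong to $M$. As $N$ is an $\omega$-model, the entries of $j(\langle s_n:n<\omega\rangle)$ are exactly the $j(s_n)$. Apply this to a partition of $\alpha$ into countably many sets for (1), and to a cofinal sequence for (2).
\end{proof}

\begin{claim}\label{many}
Suppose that $\kappa>\aleph_0$ is regular and carries no uniform $\aleph_1$-complete ultrafilter. Then there are $\kappa$ pairwise incompatible marked groups of cardinality $\le2^\kappa$.
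\end{claim}

\begin{proof}
By Solovay's theorem, $\{\delta<\kappa:\cf(\delta)=\aleph_0\}$ splits into $\kappa$ disjoint stationary sets. For each piece $S$ let $M_S=(\cH(\kappa^+),\in,<^*,S)$. By \ref{code}, it suffices to show that $M_S$ and $M_{S'}$ are not $\omega$-compatible for $S\ne S'$.

Let $j,j'$ embed them elementarily into an $\omega$-model $N$. As $\kappa$ is definable in $\cH(\kappa^+)$, we have $j(\kappa)=j'(\kappa)$. The set $\{j(\alpha):\alpha<\kappa\}$ is cofinal in $j(\kappa)$. Otherwise \ref{derived}(1) would give an $\aleph_1$-complete ultrafilter containing all end segments of $\kappa$, hence a uniform one. The same holds for $j'$.

So for a club of $\delta<\kappa$ the sets $\{j(\alpha):\alpha<\delta\}$ and $\{j'(\alpha):\alpha<\delta\}$ have the same upper bounds. Choose such a $\delta$ in $S$. By \ref{derived}(2), $j(\delta)=j'(\delta)$. By elementarity $\delta\in S'$, a contradiction.
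\end{proof}

\begin{claim}\label{ketonen}
Let $\kappa\le\lambda$ be regular and uncountable, and suppose that every regular cardinal in $[\kappa,\lambda]$ carries a uniform $\aleph_1$-complete ultrafilter. Then there are an $\aleph_1$-complete ultrafilter $D$ on $\lambda$ and sets $s_\alpha\in[\lambda]^{<\kappa}$ $(\alpha<\lambda)$ such that $\{\alpha:\xi\in s_\alpha\}\in D$ for every $\xi<\lambda$.
\end{claim}

\begin{proof}
Call an $\aleph_1$-complete ultrafilter on a limit ordinal $\delta$ \emph{good} when:
\begin{enumerate}
\item[(a)] it contains all end segments of $\delta$;
\item[(b)] modulo it, every regressive function is bounded below $\delta$;
\item[(c)] it contains the set of limit ordinals of cofinality $<\kappa$.
\end{enumerate}
We show by induction that every $\delta\le\lambda$ with $\cf(\delta)\ge\kappa$ carries a good ultrafilter. The hypothesis gives an $\aleph_1$-complete one satisfying (a). Push it forward by a function $\delta\to\delta$ which is least, modulo the ultrafilter, among those not bounded modulo it. The result $D'$ satisfies (a) and (b), and so concentrates on limit ordinals.

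If $D'$ fails (c), then $D'$-almost every $\alpha$ carries a good ultrafilter $D_\alpha$. In that case
\[
\{A\subseteq\delta:A\cap\alpha\in D_\alpha\text{ for $D'$-almost all }\alpha\}
\]
is good. For (b), bound a regressive function modulo each $D_\alpha$, and then bound these bounds modulo $D'$.

Now let $D$ be good on $\lambda$. For limit $\alpha$ of cofinality $<\kappa$ choose a cofinal $C_\alpha\subseteq\alpha$ of size $<\kappa$, and for other $\alpha$ let $C_\alpha=\emptyset$. For each $\beta<\lambda$, the function $\alpha\mapsto\min(C_\alpha\setminus\beta)$ is defined and regressive almost everywhere, hence bounded modulo $D$. As $\lambda$ is regular, we obtain disjoint intervals $I_\xi$ ($\xi<\lambda$), each of which meets almost every $C_\alpha$. Let $s_\alpha=\{\xi:I_\xi\cap C_\alpha\ne\emptyset\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (D)$\Rightarrow$(A)$\Rightarrow$(B) are immediate.

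\medskip\noindent\underline{(B)$\Rightarrow$(C)}:

If (C) fails, choose uncountable regular cardinals $\kappa_n$, increasing to $\mu$, which carry no uniform $\aleph_1$-complete ultrafilter. Let $G_{n,i}$ ($i<\kappa_n$) be given by \ref{many}. The marked groups $\bigoplus_nG_{n,\eta(n)}$, for $\eta\in\prod_n\kappa_n$, have cardinality $\le\mu$ and are pairwise incompatible. Their number is $\mu^{\aleph_0}=2^\mu$. So \ref{count}(2) applies with $\chi=\mu$ and any $\lambda\in[\mu,2^\mu)$, and (B) fails.

\medskip\noindent\underline{(C)$\Rightarrow$(D)}:

Let $\bfK$ be such a class. Fix a regular uncountable $\kappa<\mu$ such that all regular cardinals in $[\kappa,\mu)$ carry uniform $\aleph_1$-complete ultrafilters. Choose regular $\lambda_n=\lambda_n^{<\kappa}\ge\kappa$ increasing to $\mu$; cardinals of the form $(2^\theta)^+$ with $\theta\ge\kappa$ will do. Let $D_n$ and $\langle s^n_\alpha:\alpha<\lambda_n\rangle$ be given by \ref{ketonen} for $\kappa,\lambda_n$.

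The class $\bfK$ has the JEP and is closed under substructures and unions of chains. So some $U_0\in\bfK$ of cardinality $\le2^{\lambda_0}$ contains a copy of every member of cardinality $\le\lambda_0$. Let $U_{n+1}$ be the ultrapower of $U_n$ by $D_{n+1}$, with $U_n\subseteq U_{n+1}$ diagonally. By $\aleph_1$-completeness, each finite tuple in $U_{n+1}$ has the quantifier-free type of a tuple in $U_n$. Hence $U_{n+1}\in\bfK$. Also $\|U_n\|<\mu$, so $U=\bigcup_nU_n\in\bfK$ has cardinality $\le\mu$.

Let $G\in\bfK$ have cardinality $\mu$. Write $G$ as an increasing union of substructures $G_n$ with $\|G_n\|=\lambda_n$, such that:
\begin{enumerate}
\item[$(*)$] every substructure $C\subseteq G$ of cardinality $<\kappa$ embeds into $G_n$ over $C\cap G_n$.
\end{enumerate}
[Why is this possible? Build $G_n$ in $\kappa$ steps. At each step consider the $\lambda_n^{<\kappa}=\lambda_n$ subsets of size $<\kappa$ of what has been built. Over each of them, add a copy of every isomorphism type of extension of size $<\kappa$ that occurs in $G$. There are at most $2^{<\kappa}\le\lambda_n$ such types.]

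Choose an embedding $f_0:G_0\to U_0$. Given an embedding $f_n:G_n\to U_n$, identify the universe of $G_{n+1}$ with $\lambda_{n+1}$. Let $C_\alpha\subseteq G_{n+1}$ be generated by $s^{n+1}_\alpha$, and let $r_\alpha:C_\alpha\to G_n$ be given by $(*)$. Each $x\in G_{n+1}$ lies in almost every $C_\alpha$, so we may put
\[
f_{n+1}(x)=\langle f_n(r_\alpha(x)):\alpha<\lambda_{n+1}\rangle/D_{n+1}.
\]
By \L o\'s's theorem this is an embedding into $U_{n+1}$, and it extends $f_n$. So $\bigcup_nf_n$ embeds $G$ into $U$. In particular $\|U\|=\mu$.
\end{proof}

The last implication refines the argument from a strongly compact cardinal in \cite{GrSh}. Using one ultrafilter for each $\lambda_n$ removes the need for any compactness at $\mu$ itself.

\section{Universal in $\beth_\omega$ and in other cardinals}

We first draw the consequences of Theorem \ref{main}, and then turn to Problem \ref{prob}(2).

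\begin{conclusion}
1) There is no universal lf group in $\beth_\omega$. The least cardinality of an lf group which is universal for $\beth_\omega$ is $\beth_{\omega+1}$.

2) For $\mu$ as in \ref{main}, the canonical ($\mu$-special) lf group of \cite{Sh1175} exists if and only if $\UF(\mu)$ holds.

3) There is a universal lf group in every large enough strong limit cardinal of cofinality $\aleph_0$ if and only if there is an $\omega_1$-strongly compact cardinal.

4) Under GCH, there is a universal lf group in an uncountable cardinal $\lambda$ if and only if $\cf(\lambda)=\aleph_0$ and $\UF(\lambda)$ holds.
\end{conclusion}

\begin{proof}
1) A cardinal carrying a non-principal $\aleph_1$-complete ultrafilter is at least as large as some measurable cardinal, hence larger than $\beth_\omega$. So $\UF(\beth_\omega)$ fails, and with it \ref{main}(B). For the upper bound, take the direct sum of representatives of all isomorphism types of lf groups of cardinality $\beth_\omega$.

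2) By \cite[Theorem 2.1]{Sh1175}, its existence is equivalent to \ref{main}(A).

3) By Usuba's version \cite{Us} of Ketonen's theorem, $\kappa$ is $\omega_1$-strongly compact exactly when every regular cardinal $\ge\kappa$ carries a uniform $\aleph_1$-complete ultrafilter. If there is such a $\kappa$, then $\UF(\mu)$ holds for all limit cardinals $\mu>\kappa$. If not, there are arbitrarily large strong limit $\mu$ of cofinality $\aleph_0$ which are limits of regular cardinals carrying no such ultrafilter.

4) If $\cf(\lambda)>\aleph_0$, then $\lambda=\lambda^{\aleph_0}$ and there is no universal lf group, by \cite{GrSh}. Otherwise apply \ref{main}.
\end{proof}

\begin{theorem}\label{other}
Let $\lambda$ be uncountable, with no measurable cardinal below it.

1) If $\lambda\ge\beth_\omega$, then there is no universal lf group in $\lambda$.

2) In general, if there is a universal lf group in $\lambda$, then $\lambda$ has $\lambda^+$ subsets of cardinality $\lambda$ with pairwise finite intersections.
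\end{theorem}

\begin{proof}
Let $\theta\le\lambda$ be least with $2^\theta>\lambda$, so $2^{<\theta}\le\lambda$. By \ref{count} with $\chi=\lambda$, it suffices to find $2^\theta$ pairwise incompatible marked groups of cardinality $\le2^{<\theta}$.

\underline{Case 1}: $\theta=\aleph_0$. Take the group of order $2$ with all its markings.

\underline{Case 2}: $\cf(\theta)>\aleph_0$. For $X\subseteq\theta$ let $M_X=(\cH(\theta),\in,<^*,X)$. Suppose that $j,j'$ embed $M_X,M_{X'}$ elementarily into an $\omega$-model $N$. Every $\aleph_1$-complete ultrafilter on an ordinal $\alpha<\theta$ is principal. So by \ref{derived}(1), the members of $j(\alpha)$ in $N$ are exactly the $j(\beta)$ with $\beta<\alpha$, and similarly for $j'$.

Thus $j$ and $j'$ both map $\theta$ isomorphically onto an initial segment of the ordinals of $N$. Hence they agree on $\theta$, and $X=X'$. By \ref{code}, the groups $G(M_X)$ are as required.

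\underline{Case 3}: $\theta>\cf(\theta)=\aleph_0$. Choose uncountable regular $\theta_n$ increasing to $\theta$. The argument of Case 2 gives $2^{\theta_n}$ pairwise incompatible marked groups of cardinality $\le2^{<\theta_n}$. Taking direct sums as in the proof of \ref{main}, we get $\prod_n2^{\theta_n}=2^\theta$ of them.
\end{proof}

\begin{discussion}\label{disc}
Theorem \ref{other} shows in ZFC that there is no universal lf group in $\beth_\omega^+$, or in any other cardinal of $[\beth_\omega,\beth_{\omega+1}]$, which answers the corresponding questions in \cite[\S0]{Sh1029}.

It does not complete Problem \ref{prob}(2). For $\lambda=\aleph_1$, families as in \ref{other}(2) consistently exist, by Baumgartner \cite{Ba}, and we do not know whether a universal lf group of cardinality $\aleph_1<2^{\aleph_0}$ is consistent. Above a measurable cardinal, we also leave open, for example, the case $\lambda=\mu^+<2^\mu$, where $\mu$ is a strong limit of cofinality $\aleph_0$ satisfying $\UF(\mu)$.
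\end{discussion}

\end{document}
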